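# Rank–Norm Trade-offs in Approximating the Greater-Than Matrix

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how many basis functions are needed to approximate every monotone sequence of length $N$ uniformly, to within a fixed error. That number is the approximate rank of the $N\times N$ greater-than (triangular) matrix. Since 2013 it has been known to lie between constant multiples of $\log^2N$ and $\log^3N$.

Our main result is a trade-off between the rank of an approximating matrix $A$ and its factorization norm. For every fixed error below $1/2$,
$$\operatorname{rank}(A)\,\gamma_2(A)^2\ge(\log N)^{5-o(1)},$$
and the exponent $5$ is optimal. It follows that the approximate rank is at least $(\log N)^{5/2-o(1)}$. It also follows that the exponent is exactly $3$ among approximations of nearly minimal norm. Without a norm restriction, the exact exponent remains open in the interval $[5/2,3]$.

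As an application, we bound the number of ordered thresholds that a finite-dimensional normed space can realize with a margin.

## 1 Introduction

Every monotone sequence is a mixture of step functions. A linear space therefore approximates all monotone sequences as soon as it approximates the rows of the greater-than matrix $\Delta_N$. An exact representation needs dimension $N$. Once a constant error is allowed, a random projection reduces the dimension to $O(\log^3N)$.

Two costs make up this bound. A factor $\log^2N$ is the square of the factorization norm of $\Delta_N$, and is known to be necessary. The remaining factor $\log N$ comes from a union bound over the entries. The question is how much of this second cost a better construction can avoid.

We show that at least half of it, in the exponent, is always paid. All of it is paid unless the norm of the approximation grows. Our contributions are the following.

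1. We prove an **optimal rank–norm trade-off** for approximations of $\Delta_N$ (Section 4).
2. We raise the **lower bound on the approximate rank** from $\log^2N$ to $(\log N)^{5/2-o(1)}$. For approximations of nearly minimal norm, we obtain the sharp exponent $3$ (Section 4).
3. We bound the length of **threshold systems with a margin** in every finite-dimensional normed space (Section 5).
4. Our main tool is a **simulation of martingale transforms by unitary conjugations**, whose error is controlled by von Neumann entropy (Section 6).

### 1.1 Literature Review

The bounds $c\log^2N\le\operatorname{rank}_{1/3}(\Delta_N)\le C\log^3N$ go back to Alon, Lee, Shraibman and Vempala [2]. Kashin, Malykhin and Ryutin [4] study the problem through Kolmogorov widths, and Malykhin [9] records the gap. We know of no published improvement. The factorization norm of $\Delta_N$ has order $\log N$ by Kwapień and Pełczyński [5]. The passage from norm to rank by random projection is used by Lee and Shraibman [6].

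For the identity matrix, Alon [1] showed that a logarithmic factor is necessary by counting the dimension of spaces of polynomials. We use the same count, together with Forster's isotropic position theorem [3].

Several of our tools come from quantum information. The unitaries we use are the cocycles in Petz's work on sufficiency [10]. Complex interpolation along such unitaries appears in Wilde [16] and in Sutter, Berta and Tomamichel [11]. Our analytic estimates are in the spirit of the bound on entangling rates of Van Acoleyen, Mariën and Verstraete [14].

Finally, our entropy estimate combines Talagrand's comparison theorem [12] with a matrix inequality that Tropp [13] derived from Lieb's theorem [7]. The idea of strengthening Talagrand's theorem by tensorization is due to J. Liu and to van Handel (see [15]).

## 2 Model

### 2.1 Model Primitives

For $x,y\in[N]$, let $\Delta_N(x,y)=1$ if $x\ge y$, and let it be $0$ otherwise. A real matrix $A$ is an **$\epsilon$-approximant** if $|A(x,y)-\Delta_N(x,y)|\le\epsilon$ for all $x,y$. The least rank of an $\epsilon$-approximant is denoted $\operatorname{rank}_\epsilon(\Delta_N)$.

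The **factorization norm** $\gamma_2(A)$ is the least $\gamma$ for which $A(x,y)=\langle u(x),v(y)\rangle$ with Euclidean lengths $|u(x)|,|v(y)|\le\sqrt\gamma$. By orthogonal projection, the vectors can be taken in dimension $\operatorname{rank}(A)$.

### 2.2 Monotone Sequences and Factorizations

Two standard facts connect these notions.

**Proposition 1 (Monotone sequences).** *The least dimension of a subspace of $\mathbb R^N$ that approximates every non-increasing $f:[N]\to[0,1]$ within $\epsilon$ in the maximum norm is $\operatorname{rank}_\epsilon(\Delta_N)$.*

**Proposition 2 (Norm and rank [8]).** *Every real matrix satisfies $\gamma_2(A)\le\sqrt{\operatorname{rank}(A)}\,\max_{x,y}|A(x,y)|$.*

Short proofs of both appear in Appendix A.

## 3 Approximants & Examples

**The exact matrix.** The choice $A=\Delta_N$ has norm $\Theta(\log N)$ and rank $N$.

**Random projection.** Projecting an optimal factorization of $\Delta_N$ keeps the norm at $O(\log N)$ and lowers the rank to $O(\log^3N)$.

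**Approximants of larger norm.** An error of constant size in each entry can have factorization norm as large as the square root of its rank. Proposition 2 is the only restriction we have on such errors. They are the reason that our unrestricted exponent is $5/2$ rather than $3$.

## 4 Rank–Norm Trade-offs

### 4.1 Notions of Approximation

Our lower bound needs only a weak form of approximation. Call a real $N\times N$ matrix $M$ **$\delta$-ordered** if it is skew-symmetric and $\delta\le M(x,y)\le1$ whenever $x>y$.

If $A$ is an $\epsilon$-approximant with $\epsilon<1/2$, then $M=(A-A^{\mathsf T})/2$ is $(1/2-\epsilon)$-ordered. Moreover $\operatorname{rank}(M)\le2\operatorname{rank}(A)$ and $\gamma_2(M)\le\gamma_2(A)$.

### 4.2 Upper and Lower Bounds

The upper bound is known. We state it with its norm estimate for comparison.

**Theorem 1 (Upper bound [2, 6]).** *For every fixed $\epsilon>0$, there is an $\epsilon$-approximant with rank $O(\log^3N)$ and factorization norm $O(\log N)$.*

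**Theorem 2 (Lower bound).** *For every fixed $\delta>0$, every $\delta$-ordered $N\times N$ matrix $M$ satisfies*
$$\operatorname{rank}(M)\,\gamma_2(M)^2\ge(\log N)^{5-o(1)}.$$

Since $\gamma_2(M)^2\le\operatorname{rank}(M)$, we obtain the following.

**Corollary 3.** *Fix $0<\epsilon<1/2$. Then*
$$\operatorname{rank}_\epsilon(\Delta_N)\ge(\log N)^{5/2-o(1)}.$$
*Every $\epsilon$-approximant of norm at most $(\log N)^{1+o(1)}$ has rank at least $(\log N)^{3-o(1)}$.*

Here is the plan. Put $n=\ln N$, and factor $M(x,y)=\langle u(x),v(y)\rangle$ with rank $r$ and norm $\gamma$. The order structure yields martingale transforms $U$ of $u$ and $V$ of $v$ whose correlation is nearly $n$.

Polynomials of degree $t$ express this correlation as a bilinear form. On any unitary conjugates of $u$ and $v$, that form is at most about $\sqrt{r/t}$. We then simulate $U$ and $V$ by such conjugates, with relative error about $\sqrt{t/n}$. Up to factors $n^{o(1)}$, this gives
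$$n\lesssim\sqrt{r/t}+\gamma\sqrt{t/n},$$
and it remains to choose $t$. The proofs are in Section 6.

## 5 Thresholds with a Margin

Theorem 2 does not require the entries to be close to any prescribed values. It therefore applies to linear classifiers with an arbitrarily small fixed margin.

**Corollary 4.** *Fix $\delta>0$. Let $x_1,\dots,x_N$ lie in the unit ball of an $r$-dimensional real normed space, and let $f_1,\dots,f_N$ lie in the dual unit ball. Suppose that $f_j(x_i)\ge\delta$ for $i>j$ and $f_j(x_i)\le0$ for $i<j$. Then $N\le\exp(r^{2/5+o(1)})$.*

Indeed, $M(i,j)=(f_j(x_i)-f_i(x_j))/2$ is $(\delta/2)$-ordered and has rank at most $2r$. Theorem 2 and Proposition 2 give the claim.

## 6 Proofs

### 6.1 Proof of Theorem 1

Take a factorization of $\Delta_N$ of norm $\gamma=O(\log N)$ [5]. Apply the Johnson–Lindenstrauss lemma to its $2N$ vectors and the origin, with distortion a small multiple of $\epsilon/\gamma$. In dimension $O(\gamma^2\epsilon^{-2}\log N)$, inner products change by at most $\epsilon$ and squared lengths at most double. ∎

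### 6.2 Proof of Theorem 2

Write $n=\ln N$, $L=\ln n$, $r=\operatorname{rank}(M)$ and $\gamma=\gamma_2(M)$. Since $\delta\le\gamma\le\sqrt r$, we may assume $r\le n^5$. Throughout, $N$ is large in terms of all fixed parameters. The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters.

We give $[N]$ the uniform measure. A *chain* is a sequence $\mathcal A_0,\dots,\mathcal A_k$ of successively finer partitions of $[N]$. We write $u_j=\mathbb E[u\mid\mathcal A_j]$.

**Definition.** Let $u:[N]\to\mathbb R^r$ be $\mathcal A_k$-measurable, where $k\le n$, and let $J\subseteq[k]$. We call $U=\sum_{j\in J}(u_j-u_{j-1})$ a *$\lambda$-regular transform* of $u$ if the following conditions hold.

- **(R1)** For all $j$ and all $\theta\in\mathbb R^r$, we have $\mathbb E[e^{\langle\theta,u-u_j\rangle}\mid\mathcal A_j]\le e^{\lambda|\theta|^2/2}$.
- **(R2)** For $j\in J$, we have $u_j-u_{j-1}=h_jd_j$. The vector $d_j$ is $\mathcal A_{j-1}$-measurable. The scalar $h_j$ is $\mathcal A_j$-measurable, with $|h_j|\le1$ and $\mathbb E[h_j\mid\mathcal A_{j-1}]=0$. At every point, $\sum_{j\in J}d_jd_j^{\mathsf T}\preceq\lambda\,\mathrm{Id}$.

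These conditions give $|U|^2\le\lambda n$ pointwise. Orthogonality of martingale differences gives $\mathbb E|U|^2\le\mathbb E|u|^2$.

**Lemma 1.** *There are $u,v:[N]\to\mathbb R^r$ with $|u|,|v|\le\sqrt\gamma$ and $|\langle u(x),v(y)\rangle|\le1$ for all $x,y$, and $\lambda$-regular transforms $U$ of $u$ and $V$ of $v$, along two different chains, such that*
$$\lambda=C_\delta\gamma/n,\qquad|\mathbb E\langle U,V\rangle|\ge c_\delta n/L.$$

We identify a function $[N]\to\mathbb R^r$ with an $r$-tuple of diagonal matrices. Operations on tuples $Y=(Y_\ell)_{\ell\le r}$ of complex $N\times N$ matrices are componentwise.

A *state* is a positive semidefinite matrix $\rho$ whose diagonal entries all equal $1/N$. Put
$$H(\rho)=-\operatorname{tr}\rho\ln\rho,\qquad\|Y\|_\rho^2=\sum_\ell\operatorname{tr}(Y_\ell^*Y_\ell\rho).$$
For a function $f$, we have $\|f\|_\rho^2=\mathbb E|f|^2$. The Hilbert–Schmidt norm is denoted $\|\cdot\|_2$.

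**Lemma 2.** *Let $u,v,U,V$ be as in Lemma 1, and let $1\le t\le n/L^2$ be an integer. There are states $\sigma$ and $\rho$, with $\rho$ positive definite, and a matrix $0\preceq\Pi\preceq\mathrm{Id}$, such that*
$$B(X,Y)=\sum_\ell\operatorname{tr}(\Pi X_\ell\sigma Y_\ell),\qquad\|Y\|_\Pi^2=\sum_\ell\|\Pi^{1/2}Y_\ell\sigma^{1/2}\|_2^2$$
*satisfy:*

1. $H(\rho)\le7tL$;
2. $\|Y\|_\Pi\le2\|Y\|_\rho$ *and* $\|Y\|_\Pi\le2n^{13}\|Y^*\|_\rho$ *for all* $Y$;
3. $|B(U,V)-\mathbb E\langle U,V\rangle|\le1$;
4. $|B(WuW^*,W'vW'^*)|\le\sqrt{1+r/t}$ *for all unitaries* $W,W'$.

Call a seminorm $p$ on tuples *tame* if
$$p(Y)\le n^{30}\min(\|Y\|_\rho,\|Y^*\|_\rho)\quad\text{for all }Y.$$
A linear functional is tame if its absolute value is tame.

**Lemma 3 (Simulation).** *Fix $\alpha>0$. Let $\rho$ be a positive definite state. Let $U$ be a $\lambda$-regular transform of $u$, where $|u|\le n^2$ and $\lambda\ge n^{-2}$. There is a Hermitian tuple $X$, with components of operator norm at most $2n^3$, such that every tame seminorm $p$ satisfies:*

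- *(a)* $p(X)\le n^\alpha\big(1+\sup_{W\text{ unitary}}p(WuW^*)\big)$;
- *(b)* $p(X-U)\le n^\alpha\sqrt{\lambda(1+H(\rho))}$, *provided that* $p\le\|\cdot\|_\rho$.

We prove the lemmas in the next three subsections. To deduce the theorem, fix a small $\alpha>0$ and an integer $t$ as in Lemma 2. Let $X$ and $Y$ be the tuples that Lemma 3 gives for $U$ and $V$.

For Hermitian $Z'$, Cauchy–Schwarz gives $|B(Z,Z')|\le\|Z\|_\Pi\|Z'\|_\Pi$. By Lemma 2(2), the functional $B(\cdot,Z')$ is therefore tame whenever the components of $Z'$ have operator norm at most $2n^3$. Also $B(Z,Z')=\overline{B(Z',Z)}$ when both tuples are Hermitian.

Apply Lemma 3(a) first to $B(\cdot,W'vW'^*)$ and then to $B(\cdot,X)$. With Lemma 2(4), this gives
$$|B(X,Y)|\le3n^{2\alpha}\big(1+\sqrt{r/t}\big).$$

Next apply Lemma 3(b) to $\frac12\|\cdot\|_\Pi$. It shows that $\|X-U\|_\Pi$ and $\|Y-V\|_\Pi$ are at most $n^{2\alpha}\sqrt{\gamma t/n}$. Since $\|U\|_\Pi,\|V\|_\Pi\le\sqrt\gamma$ and $t\le n$,
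$$|B(X,Y)-B(U,V)|\le3n^{4\alpha}\gamma\sqrt{t/n}.$$
Lemma 1 and Lemma 2(3) now give
$$n^{1-5\alpha}\le\sqrt{r/t}+\gamma\sqrt{t/n}.\tag{1}$$

Take $t=\lfloor n^{3-12\alpha}/\gamma^2\rfloor$. Lemma 1 implies $\gamma\ge c_\delta n/L$, so $t\le n/L^2$.

- If $t=0$, then $r\gamma^2\ge\gamma^4\ge n^{6-24\alpha}$.
- If $t\ge1$, the last term of (1) is at most $n^{1-6\alpha}$. Hence $r\ge tn^{2-10\alpha}/4$, and so $r\gamma^2\ge n^{5-22\alpha}/8$.

Since $\alpha$ is arbitrary, the theorem follows. ∎

### 6.3 Proof of Lemma 1

Start with an optimal factorization $u,v$ of $M$. Put $w=(u,v)$ and $\lambda_0=8\gamma/n$. A subscript $S$ denotes the average over a set $S$. Call $S$ *spread* if
$$|w_{S'}-w_S|^2\le\lambda_0\big(1+\ln(|S|/|S'|)\big)\quad\text{for all nonempty }S'\subseteq S.$$

**Spreading a partition.** If a cell $S$ is not spread, split off a violating subset $S'$, and put $\pi=|S'|/|S|$. The Shannon entropy of the partition increases by at most $\frac{|S|}N\pi(1+\ln\frac1\pi)$. The energy $\mathbb E\big|\mathbb E[w\mid\text{partition}]\big|^2$ increases by at least $\lambda_0$ times this quantity. Repeat until all cells are spread.

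The energy never decreases under refinement and is at most $2\gamma$. Hence all the spreading operations below together add entropy at most $2\gamma/\lambda_0=n/4$.

**One round.** Put $R=\lceil2/\delta\rceil+2$, and obtain $\mathcal P_0$ by spreading the trivial partition. In round $j$, treat each cell $S$ of $\mathcal P_{j-1}$ with $|S|\ge R$ as follows. Smaller cells are left unchanged.

Split $S$ into consecutive parts $S_0<\dots<S_{R-1}$ whose sizes differ by at most one. Let $M_{pq}=\langle u_{S_p},v_{S_q}\rangle$. Since $M_{R-1,0}-M_{1,0}\le1$, some $p\ge2$ has $M_{p,0}-M_{p-1,0}\le\delta/2$. Set
$$d=u_{S_p}-u_{S_{p-1}},\qquad d'=v_{S_{p-1}}-v_{S_0}.$$
Skew-symmetry gives $M_{p-1,p-1}=0$, so
$$\langle d,d'\rangle=M_{p,p-1}-M_{p,0}+M_{p-1,0}\ge\delta/2.\tag{2}$$

Let $\mathcal Q_j$ be the partition into all these parts. Obtain $\mathcal Q_j^u$ from it by merging $S_{p-1}$ with $S_p$ in each cell $S$. Obtain $\mathcal Q_j^v$ by merging $S_0$ with $S_{p-1}$ instead.

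Finally, refine $\mathcal Q_j$ according to the values of $\lfloor n^2\langle u(x),d\rangle\rfloor$ and $\lfloor n^2\langle v(x),d'\rangle\rfloor$. Spread the result to obtain $\mathcal P_j$.

Apart from spreading, a round adds entropy at most $C_\delta L$. We can therefore run $m=\lfloor c'_\delta n/L\rfloor$ rounds while keeping the total entropy below $n/2$. By Markov's inequality, at least a third of the points lie in cells of $\mathcal P_m$ of size at least $R$.

Now replace $u$ and $v$ by their conditional expectations on $\mathcal P_m$. This preserves the required bounds and all the averages above.

**The transforms.** The chain for $u$ is $\mathcal P_0,\mathcal Q_1^u,\mathcal Q_1,\mathcal P_1,\mathcal Q_2^u,\dots$. Let $U$ be the sum of the increments from $\mathcal Q_j^u$ to $\mathcal Q_j$. Define $V$ in the same way, using $\mathcal Q_j^v$.

On a cell $S$ that is split in round $j$, the two increments are $hd$ and $h'd'$, with $|h|,|h'|\le1$. The supports of $h$ and $h'$ meet exactly in $S_{p-1}$, where $h\le-1/3$ and $h'\ge1/3$. Increments from different rounds are orthogonal. By (2),
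$$-\mathbb E\langle U,V\rangle\ge m\cdot\frac13\cdot\frac1{2R}\cdot\frac19\cdot\frac\delta2.$$

**Regularity.** Let $S$ be spread and let $\theta$ be a unit vector. Applying the definition to a half-space gives
$$\Pr_S[\langle\theta,w-w_S\rangle\ge s]\le e^{1-s^2/\lambda_0}\qquad(s\ge0).$$
Every cell in either chain occupies at least a $1/(2R)$ fraction of a spread set. The usual equivalence between subgaussian tails and moment generating functions gives (R1) with $\lambda=C_\delta\lambda_0$. By Jensen's inequality, (R1) survives the averaging over $\mathcal P_m$.

Spreadness also gives $|d|^2\le C_\delta\lambda_0$. Consider the vectors $d$ from the successive rounds at a fixed point, taking $d=0$ on small cells. Each is a difference of averages of $u$ over subsets of a single cell. On that cell, the inner product of $u$ with any earlier $d$ varies by at most $n^{-2}$.

The off-diagonal entries of the Gram matrix of these vectors are therefore at most $n^{-2}$ in absolute value. Its norm is at most $C_\delta\lambda_0+1/n\le C'_\delta\gamma/n$. This proves (R2). The same argument applies to $d'$. ∎

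### 6.4 Proof of Lemma 2

We use Forster's theorem [3]. Suppose that $N\ge D$ and that every $D$ of the vectors $\phi_1,\dots,\phi_N\in\mathbb R^D$ are linearly independent. Then for some invertible $T$, the unit vectors $\psi_x=T\phi_x/|T\phi_x|$ satisfy $\sum_x\psi_x\psi_x^{\mathsf T}=(N/D)\,\mathrm{Id}$.

Put $D=\binom{r+t}t$ and $D'=\binom{r+t+1}{t+1}$. Then $D\le(r+1)^t\le N$ and $D'/D\le1+r/t$.

Choose a generic $\tilde U$ with $|\tilde U-U|\le n^{-10}$. Let $\phi_x$ list the monomials of degree at most $t$ in $\tilde U(x)$. Genericity ensures the hypothesis of Forster's theorem. Define
$$E_s=\{x\mapsto f(\tilde U(x))/|T\phi_x|:\ f\text{ a polynomial of degree at most }s\}.$$
The orthogonal projection onto $E_t$ has entries $(D/N)\langle\psi_x,\psi_y\rangle$. Dividing it by $D$ gives a state $\sigma$.

Let $\Pi_0$ be the orthogonal projection onto $E_{t+1}$. Its rank is at most $D'$, and
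$$\Pi_0\tilde U_\ell\sigma=\tilde U_\ell\sigma.\tag{3}$$

The set $G=\{x:\Pi_0(x,x)\le n^{20}D'/N\}$ misses at most an $n^{-20}$ fraction of $[N]$. Put $\Pi=1_G\Pi_01_G$. Adding a nonnegative diagonal matrix to $\Pi/(n^{20}D')$ produces a state $\sigma'$. Let
$$\rho=\Big(1-\frac2n\Big)\sigma+\frac1n\sigma'+\frac1n\cdot\frac{\mathrm{Id}}N.$$

1. The entropy bound for mixtures gives $H(\rho)\le\ln D+(2/n)\ln N+\ln2\le7tL$.
2. The first inequality follows from $\sigma\preceq2\rho$ and $\Pi\preceq\mathrm{Id}$. The second follows from $\sigma\preceq\mathrm{Id}/D$, from $\Pi\preceq n^{21}D'\rho$, and from $D'/D\le2n^5$.
3. For functions $f,g$, put $B_0(f,g)=\sum_\ell\operatorname{tr}(\Pi_0f_\ell\sigma g_\ell)$. This form is bounded by the product of the $L_2$ norms. We have $B(U,V)=B_0(1_GU,1_GV)$, while (3) gives $B_0(\tilde U,V)=\mathbb E\langle\tilde U,V\rangle$. Since $|U|^2,|V|^2\le C_\delta\gamma$ pointwise, the total discrepancy is $O_\delta(n^{-10}\gamma)\le1$.
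4. The quantity in question equals
$$\sum_{x,y}(W'^*\Pi W)(y,x)\,(W^*\sigma W')(x,y)\,\langle u(x),v(y)\rangle.$$
Its absolute value is at most $\|\Pi\|_2\|\sigma\|_2\le\sqrt{D'/D}$. ∎

### 6.5 Proof of Lemma 3

Fix a large integer $K\ge16$. We prove both bounds with $n^{C/K}$ in place of $n^\alpha$. By repeating the last partition, we may assume $k=b^K$, where $b=\lceil n^{1/K}\rceil$.

#### The construction

Let $\rho_j$ be obtained from $\rho$ by setting to zero all entries between different cells of $\mathcal A_j$. Let $\mathcal M_j$ be the space of tuples that are block diagonal with respect to $\mathcal A_j$. Let $\mathcal H_j$ be its Hermitian part. These spaces decrease as $j$ grows. On $\mathcal M_j$, the states $\rho,\rho_0,\dots,\rho_j$ all define the same norm.

For $z\in\mathbb C$, define $\theta_{j,z}:\mathcal M_j\to\mathcal M_{j-1}$ by
$$\theta_{j,z}Y=\rho_{j-1}^z\rho_j^{-z}\,Y\rho_j^z\rho_{j-1}^{-z}.$$
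For an integer interval $P=(a,a']$ and $z\in\mathbb C^P$, put
$$\Theta_z=\theta_{a+1,z_{a+1}}\cdots\theta_{a',z_{a'}}.$$
When $z$ is purely imaginary, $\Theta_z$ is a unitary conjugation.

Let $\nu$ be the centered Gaussian law of variance $K/L$, conditioned on $[-10\sqrt K,10\sqrt K]$. The conditioning removes mass at most $2n^{-50}$. For an interval $I=(a,a']$, define the *filter*
$$F_IY=\int\rho_a^{\mathrm ic}\rho_{a'}^{-\mathrm ic}\,Y\rho_{a'}^{\mathrm ic}\rho_a^{-\mathrm ic}\,d\nu(c).$$
This is the average of $\Theta_z$ over vectors $z$ that are constant on $I$, with value $\mathrm ic$. It fixes all $\mathcal A_a$-measurable functions. Put
$$\beta_I=F_I(u_{a'}-u_a)\in\mathcal H_a.$$
For $I=\{j\}$, write $F_j$ and $\beta_j$.

A *block* is a $b$-adic subinterval of $(0,k]$ of length $1,b,\dots,b^{K-1}$. For a block $I$, let $I^-$ be the union of its left siblings. Thus $I^-$ is a possibly empty interval that ends where $I$ begins. For each $j$, the blocks $I$ with $j\in I^-$ partition $(j,k]$.

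Let $P$ be either $(0,k]$ or an interval of the form $I^-$. For $j\in P$, let $T_j^P$ be the product of the filters $F_{I'}$ over the blocks $I'\subseteq P$ with $j\in(I')^-$. The rightmost block is applied first. Define
$$\Phi_P=\sum_{j\in J\cap P}(1-F_j)T_j^P,\qquad X=\Phi_{(0,k]}u.$$
The tuple $X$ is Hermitian, and its components have operator norm at most $2|J|n^2\le2n^3$.

For each $j$, expand $u$ as $u_j$ plus its increments over the blocks that partition $(j,k]$. A filter fixes $u_j$ and all increments to its left. Also $(1-F_j)u_j=u_j-u_{j-1}-\beta_j$. Therefore
$$X-U=-\sum_{j\in J}\beta_j+\sum_{\text{blocks }I}\Phi_{I^-}\beta_I.\tag{4}$$

#### Filtered increments are small

Let
$$s_j=\sum_{S\in\mathcal A_j}\frac{|S|}NH(\rho^S),$$
where $\rho^S$ is the principal submatrix of $\rho$ on $S$, normalized to have trace one.

**Lemma 4.** *We have $H(\rho)\ge s_0\ge\dots\ge s_k\ge0$. Let $I=(a,a']$. Suppose that a vector-valued function $f$ is $\mathcal A_{a'}$-measurable and satisfies $\mathbb E[e^{\langle\theta,f\rangle}\mid\mathcal A_a]\le e^{\mu|\theta|^2/2}$ for all $\theta$. Then*
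$$\|F_If\|_\rho^2\le Cn^{1/K}\mu\,(s_a-s_{a'})+Cn^{-100}\,\mathbb E|f|^2.$$

*Proof.* We use two known results, in which $g$ is a standard Gaussian vector.

- If $\mathbb Ee^{\langle\theta,Z\rangle}\le e^{\mu|\theta|^2/2}$ for all $\theta$, then $\mathbb E\max_{y\in T}\langle Z,y\rangle\le C\sqrt\mu\,\mathbb E\max_{y\in T}\langle g,y\rangle$ for every finite set $T$ [12].
- For Hermitian matrices, $\mathbb E\operatorname{tr}\exp(A_0+\sum_\ell g_\ell A_\ell)\le\operatorname{tr}\exp(A_0+\frac12\sum_\ell A_\ell^2)$ [7, 13].

Work in one cell $S$ of $\mathcal A_a$, and put $\tau=\rho^S$. Let $P_e$ be the coordinate projections onto its subcells $e\in\mathcal A_{a'}$. Put
$$\pi_e=\operatorname{tr}(\tau P_e)=|e|/|S|,\qquad\omega_e=\tau^{1/2}P_e\tau^{1/2}/\pi_e.$$
Then $\sum_e\pi_e\omega_e=\tau$, and $\omega_e$ has the same nonzero eigenvalues as $\rho^e$. Writing $D(\cdot\|\cdot)$ for quantum relative entropy, we obtain
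$$\chi:=\sum_e\pi_eD(\omega_e\|\tau)=H(\tau)-\sum_e\pi_eH(\rho^e).$$
The average of $\chi$ over $S$ is $s_a-s_{a'}$. Since $\chi\ge0$ for any refinement, including a refinement of the trivial partition, the first assertion follows.

In an eigenbasis of $\tau$, with eigenvalues $\tau_p$, define
$$(O_\ell)_{pq}=\frac{2\sqrt{\tau_p\tau_q}}{\tau_p+\tau_q}(f_\ell)_{pq},\qquad Q=\sum_{\ell,p,q}\frac{2\tau_p\tau_q}{\tau_p+\tau_q}|(f_\ell)_{pq}|^2.$$
Put $y(e)=(\operatorname{tr}\omega_eO_\ell)_\ell$ and $\Sigma=\sum_\ell O_\ell^2$. Direct calculation gives
$$\sum_e\pi_e\langle f(e),y(e)\rangle=Q=\operatorname{tr}(\tau\Sigma).$$

We claim that $Q\le C\mu\chi$. For $\kappa>0$, let
$$\varphi(g)=\ln\operatorname{tr}\exp\Big(\ln\tau+\kappa\sum_\ell g_\ell O_\ell-\frac{\kappa^2}2\Sigma\Big).$$
The second result above and Jensen's inequality give $\mathbb E\varphi(g)\le0$. The Gibbs variational principle gives, for every $e$,
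$$\langle g,y(e)\rangle\le\frac{\varphi(g)+D(\omega_e\|\tau)}\kappa+\frac\kappa2\operatorname{tr}(\omega_e\Sigma).\tag{5}$$

Let $Z$ consist of $m$ independent copies of $f(e)$, with $e\sim\pi$. Let $T$ consist of the vectors $(y(e_1),\dots,y(e_m))$ for which the empirical distribution of $e_1,\dots,e_m$ is within $m^{-1/3}$ of $\pi$. As $m\to\infty$, the law of large numbers gives
$$\mathbb E\max_{y\in T}\langle Z,y\rangle\ge mQ-o(m).$$
Summing (5) over the copies bounds the corresponding Gaussian maximum by $m(\chi/\kappa+\kappa Q/2)+o(m)$. Thus
$$Q\le C\sqrt\mu\,(\chi/\kappa+\kappa Q/2).$$
Taking $\kappa=1/(C\sqrt\mu)$ proves the claim.

The function $f$ commutes with $\rho_{a'}$. With the unconditioned Gaussian in place of $\nu$, the filter would therefore multiply $(f_\ell)_{pq}$ by $e^{-Kh^2/(2L)}$, where $h=\ln(\tau_p/\tau_q)$. The squared norm on $S$ would be
$$\sum_{\ell,p,q}e^{-Kh^2/L}\,\frac{\tau_p+\tau_q}2\,|(f_\ell)_{pq}|^2\le Q\sup_he^{-Kh^2/L}\cosh^2(h/2)\le n^{1/(4K)}Q.$$
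Average over $S$. Conditioning the Gaussian changes the filtered tuple by at most $Cn^{-50}\|f\|_\rho$ in norm. ∎

By (R1), Jensen's inequality and Lemma 4, every family of disjoint intervals satisfies
$$\sum_I\|\beta_I\|_\rho^2\le Cn^{1/K}\lambda(1+H(\rho)).\tag{6}$$

For $j\in J$, we have $\beta_j=d_j\,F_jh_j$. Apply the bound $\sum_jd_jd_j^{\mathsf T}\preceq\lambda\,\mathrm{Id}$ to each entry of $\sum_jd_j(F_jh_j)\rho^{1/2}$. Then apply Lemma 4 to $h_j$, for which Hoeffding's lemma allows $\mu=1$. This gives
$$\Big\|\sum_{j\in J}\beta_j\Big\|_\rho^2\le\lambda\sum_{j\in J}\|F_jh_j\|_\rho^2\le Cn^{1/K}\lambda(1+H(\rho)).\tag{7}$$

#### Analytic estimates

Fix a tame linear functional $\Lambda$. For $P=(a,a']$ and $\beta\in\mathcal H_{a'}$ with $\|\beta\|_\rho\le1$, put
$$g(z)=\Lambda(\Theta_z\beta-\beta),\qquad o_A(P,\beta)=\sup\{|g(\mathrm ic)|:c\in\mathbb R^P,\ \|c\|_\infty\le A\}.$$

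**Lemma 5.** *For imaginary $z$, the map $\Theta_z:\mathcal H_{a'}\to\mathcal H_a$ preserves $\|\cdot\|_\rho$. If $\|\operatorname{Re}z\|_\infty\le w\le1/8$ and $\|\operatorname{Im}z\|_\infty\le A$, then*
$$|g(z)|\le n^{Cw}\big(o_{A+1}(P,\beta)+n^{-30}\big).$$

*Proof.* For $Y\in\mathcal M_j$ and a scalar $z$, put $Y'=\rho_j^{-z}Y\rho_j^z\in\mathcal M_j$. Then
$$\|\theta_{j,z}Y\|_\rho=\|\rho_{j-1}^zY'\rho_{j-1}^{1/2-z}\|_2.$$
When $\operatorname{Re}z=0$, this equals $\|Y'\rho_j^{1/2}\|_2=\|Y\|_\rho$. When $\operatorname{Re}z=1/2$, it equals $\|\rho_j^{1/2}Y'\|_2=\|Y\|_\rho$.

All the functions involved are finite exponential sums with real frequencies, so the three-lines theorem applies. It shows that $\theta_{j,z}$ is a contraction between these two lines. Hence $\|\Theta_z\beta\|_\rho\le1$ when $\operatorname{Re}z\in[0,1/2]^P$.

Since $(\Theta_z\beta)^*=\Theta_{-\bar z}\beta$, we also have $\|(\Theta_z\beta)^*\|_\rho\le1$ when $\operatorname{Re}z\in[-1/2,0]^P$. Tameness gives $|g|\le2n^{30}$ on both regions. Now apply the three-lines theorem to $\zeta\mapsto g(z+\zeta\mathbf 1)$ on $|\operatorname{Re}\zeta|\le1/4$. The same bound follows whenever $\|\operatorname{Re}z\|_\infty\le1/4$.

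Finally, write $z=x+\mathrm ic$ with $x\ne0$. Consider $\zeta\mapsto g(\mathrm ic+\zeta x/\|x\|_\infty)$ on the half-disc $|\zeta|\le1/4$, $\operatorname{Re}\zeta\ge0$. This function is bounded by $o_{A+1}(P,\beta)$ on the diameter and by $2n^{30}$ on the arc. Seen from $\zeta=\|x\|_\infty$, the arc has harmonic measure at most $Cw$. The two-constants theorem completes the proof. ∎

**Lemma 6.** *Let $\Omega\subset\mathbb C$ be an open rectangle containing $[-A,A]$. There is $c=c(\Omega,A)>0$ with the following property. Let $\eta\ne\delta_0$ be a probability measure on $[-A,A]$, and put*
$$R=\frac{c}{|\int s\,d\eta|+\int s^2\,d\eta}.$$
*For every $m$ and every bounded holomorphic $f$ on $\Omega^m$, the multi-affine polynomial*
$$\Psi(\xi)=\int f\ d\bigotimes_{i=1}^m\big((1-\xi_i)\delta_0+\xi_i\eta\big)$$
*satisfies $|\Psi(\xi)|\le\sup|f|$ for all complex $\xi$ with $\|\xi\|_\infty\le R$.*

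*Proof.* By iteration over the coordinates, it suffices to treat $m=1$ and $|f|\le1$. On each compact subset of $\Omega$, the Schwarz–Pick lemma gives $|f-f(0)|\le C'(1-|f(0)|)$, with $C'$ independent of $f$. Cauchy's estimates give bounds of the same form for $f'$ and $f''$ on $[-A,A]$. By Taylor's formula, for $c$ small enough,
$$R\,\Big|\int f\,d\eta-f(0)\Big|\le1-|f(0)|.$$
The claim follows. ∎

**Lemma 7.** *There is $A=A(K)$ such that, whenever $\Phi_P$ is defined and $\beta$ is as above,*
$$|\Lambda(\Phi_P\beta)|\le n^{C/K}\big(o_A(P,\beta)+n^{-30}\big).$$

*Proof.* Introduce a variable $c_I$ for each block $I\subseteq P$, and a further variable $c'_j$ for each $j\in P$. Substitute
$$z_j=\mathrm i\Big(c'_j+\sum_{I\ni j}c_I\Big)$$
into $g$. Let all the variables range over
$$\Omega=\{|\operatorname{Re}c|<20\sqrt K,\ |\operatorname{Im}c|<K^{-2}\}.$$
Each $z_j$ involves at most $K+1$ variables. By Lemma 5, for a suitable $A(K)$, the resulting function is bounded by
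$$E=n^{C/K}\big(o_A(P,\beta)+n^{-30}\big).$$

Apply Lemma 6 with $\eta=\nu$. We obtain a polynomial $\Psi(\xi,\xi')$ that is bounded by $E$ on the polydisc of radius $R=c_KL$. Here $\xi$ corresponds to the variables $c_I$, and $\xi'$ to the variables $c'_j$.

Put $\Psi_j(\xi)=\partial_{\xi'_j}\Psi(\xi,0)$, and let $\xi^{(j)}_I=1[j\in I^-]$. By the definition of $\Phi_P$,
$$\Lambda(\Phi_P\beta)=-\sum_{j\in J\cap P}\Psi_j(\xi^{(j)}).$$

For any coefficients $|\varepsilon_j|\le1$, Cauchy's estimate bounds $\sum_j\varepsilon_j\Psi_j$ by $E$ on the same polydisc. Its homogeneous part $\sum_j\varepsilon_j\Psi_{j,d}$ of degree $d$ is therefore bounded by $ER^{-d}$ on the unit polydisc. By polarization, the associated symmetric $d$-linear form has norm at most $E(e/R)^d$.

Each $I^-$ is an interval, so the Dirichlet kernel gives
$$\xi^{(j)}=\int_{-1/2}^{1/2}e^{2\pi\mathrm ij\theta}\,\mathcal D(\theta)\,d\theta,\qquad\|\mathcal D(\theta)\|_\infty\le\min\Big(k,\frac1{2|\theta|}\Big),$$
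where $\mathcal D$ does not depend on $j$. Insert this expression in each of the $d$ arguments. The exponentials combine into coefficients $\varepsilon_j$ of modulus one. Hence
$$\Big|\sum_{j\in J\cap P}\Psi_{j,d}(\xi^{(j)})\Big|\le E\Big(\frac{e(1+\ln k)}R\Big)^d\le EC_K^d.$$
Bounding the terms one at a time gives the alternative estimate $EkR^{-d}$.

Use the first estimate for $d\le d_0=\lceil\ln k/\ln R\rceil$, and the second for larger $d$. Since $d_0=O_K(L/\ln L)$, the total is at most $En^{o(1)}$. ∎

**Proof of part (a).** By Hahn–Banach, choose a linear $\Lambda$ with $|\Lambda|\le p$ and $\Lambda(X)=p(X)$. Apply Lemma 7 with $P=(0,k]$ to the normalized tuple $u$. Every $\Theta_{\mathrm ic}$ is a unitary conjugation, so
$$p(X)\le n^{C/K}\Big(2\sup_Wp(WuW^*)+1\Big).$$

#### A square-function estimate

For part (b), we must sum the many terms in (4) without paying for their number. Assume now that the tame functional $\Lambda$ is real on Hermitian tuples and has norm at most one there.

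Let $q_A(P)$ be the supremum of $o_A(P,\beta)$ over the admissible $\beta$. Let $Q_A$ be the maximum of $\sum_Pq_A(P)^2$ over all families of disjoint intervals in $(0,k]$. Trivially $Q_A\le4k$.

**Lemma 8.** *For every fixed $A$, we have $Q_A\le n^{o(1)}$, uniformly in $\Lambda$, $\rho$ and the chain.*

*Proof.* Fix $0<w\le1/8$. We first record a consequence of Lemmas 5 and 6. Let real vectors $c_i$, with $\|c_i\|_\infty\le A$, be supported on disjoint subintervals of $P=(a,a']$. Put $W_i=\Theta_{\mathrm ic_i}$. Then every $Z\in\mathcal H_{a'}$ satisfies
$$\Big|\sum_i\Lambda(W_iZ-Z)\Big|\le C_{A,w}\,n^{Cw}\big(q_{2A+1}(P)+n^{-30}\big)\|Z\|_\rho.\tag{8}$$
To see this, normalize $Z$ and consider $g(\mathrm i\sum_i\tau_ic_i)$ for $|\operatorname{Re}\tau_i|<2$ and $|\operatorname{Im}\tau_i|<w/A$. Bound it by Lemma 5, and apply Lemma 6 with $\eta=\delta_1$. The sum in (8) is the derivative of $\Psi(\xi,\dots,\xi)$ at zero, so Cauchy's estimate gives (8).

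Now regard $\mathcal H_j$ as a real Hilbert space with norm $\|\cdot\|_\rho$. Let $Y_j\in\mathcal H_j$ represent the restriction of $\Lambda$. Then $Y_j$ is the orthogonal projection of $Y_0$ onto $\mathcal H_j$, and $\|Y_0\|_\rho\le1$.

For an isometry $W:\mathcal H_{a'}\to\mathcal H_a$ and a unit vector $\beta\in\mathcal H_{a'}$, we have
$$\Lambda(W\beta-\beta)=\langle W\beta,\ Y_a-WY_{a'}\rangle.$$
Consequently,
$$|\Lambda(W\beta-\beta)|^2\le\|Y_a\|_\rho^2-\|Y_{a'}\|_\rho^2+2\Lambda(Y_{a'}-WY_{a'}).$$

Take disjoint intervals $P_1<\dots<P_m$ attaining $Q_A$. Append empty intervals at $k$ so that $m$ is a power of two. Let $W_i$ attain $q_A(P_i)$, and let $Y^{(i)}$ be the representer at the right endpoint of $P_i$. Summing the last inequality gives
$$Q_A\le1+2\sum_i\Lambda\big((1-W_i)Y^{(i)}\big).$$

For a dyadic set of indices $D$ with left half $D_0$, put $Z_D=Y^{(\max D_0)}-Y^{(\max D)}$. Then
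$$Y^{(i)}=Y^{(m)}+\sum_{D:\ i\in D_0}Z_D.$$
Apply (8) to $Y^{(m)}$. Apply it also to each $Z_D$, taking for $P$ the smallest interval containing all $P_i$ with $i\in D_0$.

For a fixed size of $D$, these intervals are disjoint. The vectors $Z_D$ are orthogonal increments of $Y_0$, so $\sum_D\|Z_D\|_\rho^2\le1$. Using Cauchy–Schwarz at each of the $O_K(L)$ sizes, we obtain
$$Q_A\le n^{Cw}\big(1+\sqrt{Q_{2A+1}}\big)$$
for large $N$.

Iterate this inequality a fixed number $h$ of times, and finish with the trivial bound. The result is
$$Q_A\le4n^{2Cw}(4k)^{2^{-h}}.$$
Both $w$ and $h$ are arbitrary. ∎

**Proof of part (b).** Choose a linear $\Lambda$ with $|\Lambda|\le p$ and $\Lambda(X-U)=p(X-U)$. Replace it by
$$Y\mapsto\tfrac12\big(\Lambda(Y)+\overline{\Lambda(Y^*)}\big).$$
This functional is still tame and has the same value at $X-U$. On Hermitian tuples it is real and has norm at most one.

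The first sum in (4) is bounded by (7). For the second, divide the blocks into at most $bK$ classes, according to their length and their position among their siblings. Within one class, the intervals $I$ are disjoint, and so are the intervals $I^-$. Lemma 7, Cauchy–Schwarz, Lemma 8 and (6) give
$$\sum_{I\text{ in the class}}|\Lambda(\Phi_{I^-}\beta_I)|\le n^{C/K}\big(1+\sqrt{Q_A}\big)\Big(\sum_I\|\beta_I\|_\rho^2\Big)^{1/2}\le n^{C'/K}\sqrt{\lambda(1+H(\rho))}.$$
There are at most $2Kn^{1/K}$ classes. Taking $K$ large in terms of $\alpha$ completes the proof of Lemma 3. ∎

## Appendix A. Deferred Proofs of Section 2.2

*Proof of Proposition 1.* Each row of $\Delta_N$ is non-increasing. A subspace with the stated property therefore supplies the rows of an $\epsilon$-approximant. Conversely, every non-increasing $f:[N]\to[0,1]$ is a convex combination of these rows and the zero vector. The same combination of the rows of an approximant is within $\epsilon$ of $f$. ∎

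*Proof of Proposition 2.* Scale $A$ so that its largest entry in absolute value is one, and let $r$ be its rank. Give the row space the maximum norm. By John's theorem, this space has a Euclidean norm with $\|f\|_\infty\le|f|\le\sqrt r\,\|f\|_\infty$. The rows have Euclidean length at most $\sqrt r$, and the coordinate functionals have length at most one. Rescaling the two families gives the claim. ∎
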